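\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\cc}{\mathsf c}
\newcommand{\mm}{\mathsf m}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Out}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Zero-Index Scattering by Finite Crystals at a Threefold Dirac Point}
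\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a large finite piece of a square-symmetric crystal scatters like a medium of refractive index zero when its first positive periodic eigenvalue is a threefold Dirac point. The crystal is fixed and lossless, and its period need not be small compared with the wavelength. The sample is $N$ cells across and is fed by waveguides along the lattice axes. Its shape and the obstacles in it are otherwise arbitrary. The singlet envelope is asymptotically constant, and the scattering matrix acts on slowly varying beams as a scalar plus a term of rank one. For sound-hard walls along cell edges and a nonzero interface coupling, we compute the limit. It depends neither on the shape nor on the obstacles, which gives tunnelling through bends and cloaking. These laws hold in mean square on frequency windows of width $w$ with $N^{-3}\ll w\ll N^{-1}$. They do not hold uniformly in frequency. The central band obeys a Stokes system with the singlet as pressure, and in a straight channel its resonances produce an exceptional set of measure exactly of order $N^{-3}$ within distance $O(N^{-2})$ of the crossing. On windows of width $N^{-1}$ we derive an effective boundary value problem. Three interface constants determine reflection. Dilute crystals tunnel almost perfectly, while in a weak-contrast family the bulk impedance wrongly predicts total reflection.
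\end{abstract}

\noindent\textbf{Keywords.} Threefold Dirac point, zero-index medium, finite photonic crystal, scattering matrix, boundary layer, cloaking, Stokes system.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35P25. Secondary 35B27, 35J05, 78A48.

\section{Introduction}

A crystal with a threefold Dirac point at zero quasimomentum is expected to behave as a material of refractive index zero. A wave should cross it without accumulating phase, follow any bend, and pass an obstacle without leaving a shadow. These are claims about finite samples, whereas the Dirac point belongs to the infinite crystal. Does a finite sample have these properties? Which quantities determine how much it reflects? What is the effect of the nearly flat band through the tip of the cone?

We study these questions for the equation
\begin{equation}\label{eq:helm}
 -\nabla\cdot(A(x)\nabla u)=\lambda b(x)u,\qquad \lambda=\omega^2,
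\end{equation}
in the plane. In the crystal, $A$ and $b$ are $\Z^2$-periodic and have the symmetry group $D_4$ of the square. The periodic eigenspace at the Dirac point $\lambda_*$ is spanned by a singlet $f_0$ and a doublet $\ff=(f_1,f_2)$. The sample contains a dilated region $N\Omega$ of crystal, and homogeneous waveguides of width proportional to $N$ are attached to it. The crystal is fixed and $N$ tends to infinity.

Silveirinha and Engheta found that waves tunnel through deformed channels filled with a homogeneous material of vanishing permittivity \cite{SE}. Mahmoud and Engheta considered materials whose permeability vanishes as well \cite{ME}. Liberal et al.\ showed that inclusions in a zero-permittivity host affect the exterior field through a single number \cite{doping}, and Kohn and Venkatraman gave a mathematical theory of this effect \cite{KV}. In these works the vanishing coefficient is part of the model. Huang et al.\ proposed to obtain it from ordinary dielectrics by means of an accidental threefold degeneracy, and supported the proposal by simulations and experiments \cite{Huang}. Its scope has been debated since. Chan, Hang and Huang argued that the type of the singlet matters \cite{Chan}. Debacq and Lobet found zero-index behavior numerically at normal incidence for both monopole and quadrupole singlets \cite{DL}. Zhang et al.\ observed numerically that the central band destroys this behavior at oblique incidence \cite{Zhang}.

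Envelope equations near multiple Bloch eigenvalues of an infinite medium were derived by Guzina, Meng and Oudghiri-Idrissi \cite{Guzina}. Ammari, Fu and Li constructed threefold Dirac points in weak-contrast and dilute crystals, justified the wave-packet dynamics in the whole plane, and obtained bulk parameters with a common zero \cite{AFL}. Their paper is our starting point. It leaves reflection and transmission by a finite sample open, and Markel and Tsukerman had cautioned that bulk parameters of this kind need not describe them \cite{MT}. For a twofold Dirac point, Sepkhanov, Bazaliy and Beenakker modelled a slab by a Dirac equation with interface matrices \cite{SBB}. Radiation conditions in periodic waveguides and half-spaces were studied by Fliss and Joly \cite{FJ} and by Lamacz and Schweizer \cite{LS}. We know of no earlier proof of zero-index behavior for a finite crystal of general shape.

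The difficulty is that $\lambda_*$ lies inside the spectrum of a large lossless structure. The crystal may carry other Bloch waves at this frequency, walls and corners may trap waves, and the central band supplies resonances that accumulate at $\lambda_*$ as $N$ grows. We do not estimate the resolvent at a real frequency. We construct approximate solutions, and use the spectral theorem to bound the power radiated by their residuals, integrated over frequency. The main approximate solutions are doublet fields with divergence-free envelope. They can be led from one waveguide to another without touching any obstacle.

Our first result, Theorem~\ref{thm:universal}, allows any lossless structure outside $N\Omega$ and the waveguides. Up to a small error, the singlet envelope is one complex number $h$ throughout $\Omega$, and the scattering matrix satisfies
\[
 \Sc_N(\lambda)g\approx\rho g+\tau h .
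\]
Here $g$ is the incident profile, and $\rho,\tau$ depend only on the crystal. Both statements are tested against fixed macroscopic functions. The squared error, integrated over $|\lambda-\lambda_*|<w$, is at most $C(N^{-3}+Nw^2)$. The constant does not depend on the surrounding structure.

Suppose next that the sample is a union of $O(N^2)$ cells with sound-hard walls, and that a coupling constant $\theta$ of the interface is nonzero. Theorem~\ref{thm:cloak} gives
\[
 \int_{|\lambda-\lambda_*|<w}\|\Sc_N(\lambda)g-\Sc_*g\|^2\,d\lambda\le C(N^{-3}+Nw^2),
 \qquad \Sc_*=\rho(I-P)+\rho'P,
\]
where $P$ takes the mean over all ports and $|\rho|=|\rho'|=1$. The limit contains no information on the length of the sample, its bends or its holes. This is tunnelling and cloaking for the original equation \eqref{eq:helm}. The singlet may have zero mean, and $\lambda_*$ may be attained elsewhere in the Brillouin zone.

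Some frequencies must be excluded. At distance $N^{-2}$ from $\lambda_*$ the envelope equation becomes a Stokes system with a no-slip condition at the ports. The doublet is the velocity, the singlet is the pressure, and the curvature of the central band is the viscosity. A homogeneous zero-index medium, by comparison, is analogous to an ideal fluid \cite{fluid}. Theorem~\ref{thm:sharp} shows that a Stokes eigenvalue produces an error of order one on a set of measure comparable to $N^{-3}$. Thus the term $N^{-3}$ cannot be improved.

At distance $N^{-1}$ from $\lambda_*$, Theorem~\ref{thm:cone} gives reflection and transmission through a Helmholtz problem with an impedance condition. Proposition~\ref{prop:examples} verifies our hypotheses in both families of \cite{AFL}. In the dilute family the transmission between two equal ports tends to one. In a weak-contrast family the interface transmits a positive fraction of the power, although the bulk impedance tends to zero.

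Section~\ref{sec:interface} solves the interface problem. Section~\ref{sec:trial} defines the scattering matrix and constructs the approximate solutions. Sections~\ref{sec:zero}, \ref{sec:stokes} and~\ref{sec:cone} treat the zero-index law, its exceptions, and larger detunings. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:end} lists what remains open.

\section{The interface of a crystal with a threefold Dirac point}\label{sec:interface}

We show that the position of the Dirac point in the spectrum makes the interface problem coercive, after finitely many directions per cell have been removed. Functions in this section are real. The solvability results extend to complex data by linearity.

\subsection{Periodic coefficients and modes}

Let $A$ be real, symmetric, bounded and uniformly elliptic, and let $b$ be bounded above and below by positive constants. Both are measurable and $\Z^2$-periodic, with $A(Rx)=RA(x)R^\top$ and $b(Rx)=b(x)$ for $R\in D_4$. A \emph{cell} is an integer translate of $Y=(0,1)^2$. The coefficients are then also symmetric about the center of each cell. The exterior medium has $A=I_2$ and $b=1$. We write $\mathbf e_1,\mathbf e_2$ for the coordinate vectors. The following assumption is in force throughout.

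\begin{assumption}\label{ass}
The smallest positive periodic eigenvalue $\lambda_*$ of \eqref{eq:helm} has multiplicity three, and $k:=\sqrt{\lambda_*}<2\pi$. The eigenspace has a real basis $f_0,f_1,f_2$, orthonormal in $L^2(Y,b\,dx)$, such that
\[
 f_0(Rx)=\varsigma(R)f_0(x),\qquad \ff(Rx)=\varsigma(R)R\ff(x),\qquad R\in D_4,
\]
where $\varsigma$ is a character equal to one on the two axial reflections. Finally,
\[
 \gamma:=\int_Y(f_0A\nabla f_1-f_1A\nabla f_0)\cdot\mathbf e_1\,dx>0 .
\]
\end{assumption}

In the terminology of \cite[Section~3]{AFL}, bands two, three and four form a threefold Dirac point with a singlet of type $A_1$ or $B_1$. The inequality $k<2\pi$ says that the exterior medium has one diffraction order at normal incidence. By the min--max principle it holds for every dielectric with $A=I_2$, $b\ge1$ and $b\not\equiv1$.

\subsection{Inequalities on half-cells}

Consider the cylinder $\mathcal Z=\R\times\T$, $\T=\R/\Z$, with coordinates $(s,t)$. Place the crystal in $s>0$ and the exterior medium in $s<0$. Unless another variable is named, \emph{even} and \emph{odd} refer to $t$. Thus $f_0,f_1$ are even and $f_2$ is odd. For $n\in\Z$ set
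\[
 K_n=\Bigl(\frac n2,\frac{n+1}2\Bigr)\times\T,\qquad
 q_n(u,\psi)=\int_{K_n}(A\nabla u\cdot\nabla\psi-\lambda_*bu\psi),\qquad q_n(u)=q_n(u,u),
\]
and let $\|\cdot\|_n$ be the norm of $H^1(K_n)$. The function $f_1$ vanishes on the circles $s=n/2$. For $n\ge0$, let $\Phi_n(u)$ be the pairing of its conormal derivative $\mathbf e_1\cdot A\nabla f_1$ on $s=n/2$ with the trace of $u$. For $n=0$ we use the trace from $s>0$.

\begin{lemma}\label{lem:block}
There is $c>0$ with the following properties.
\begin{itemize}
\item[(a)] If $n<0$ and $\int_\T u(s,t)\,dt=0$ for all $s$, then $q_n(u)\ge c\|u\|_n^2$.
\item[(b)] If $n\ge0$ and $u\in H^1(K_n)$, then
\[
 q_n(f_0,u)=q_n(f_2,u)=0,\qquad q_n(f_1,u)=\Phi_{n+1}(u)-\Phi_n(u).
\]
Moreover, $\Phi_n(f_0)=\gamma$ and $\int_{K_n}bf_1\ne0$.
\item[(c)] Let $n\ge0$ and let $u$ be even. If $\Phi_n(u)=0$ and $\int_{K_n}bu=0$, then $q_n(u)\ge c\|u\|_n^2$. If $\Phi_n(u)=\Phi_{n+1}(u)$, then $q_n(u)\ge0$.
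\item[(d)] If $n\ge0$ and $u$ is odd, then $q_n(u)\ge c\min_{a\in\R}\|u-af_2\|_n^2$. The trace of $f_2$ on $s=n/2$ is nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Fourier series in $t$ and $k<2\pi$. Let $n\ge0$. Even reflection in the ends of $K_n$ identifies $H^1(K_n)$ with the periodic $H^1$ functions that are even in $s$. Hence the Neumann eigenvalues of $K_n$ are $0$, with constant eigenfunction, $\lambda_*$, with eigenfunctions $f_0$ and $f_2$, and numbers larger than $\lambda_*$. This gives the first identities in (b) and the inequality in (d). It also shows that $q_n$ is coercive on even functions that are $b$-orthogonal to $1$ and $f_0$.

Odd reflection shows that $f_1$ is a first Dirichlet eigenfunction of $K_n$, so it has one sign there. In the same way, $f_2$ is a first Dirichlet eigenfunction of $\T\times(0,\frac12)$, and by Harnack's inequality it has no interior zero. The formula for $q_n(f_1,u)$ is Green's identity. Taking $u=f_0$ shows that $\Phi_n(f_0)$ is independent of $n$, and
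\[
 \Phi_1(f_0)=q_0(f_1,2sf_0)-q_0(f_0,2sf_1)=2\int_{K_0}(f_0A\nabla f_1-f_1A\nabla f_0)\cdot\mathbf e_1=\gamma .
\]

For the first part of (c), write $u=af_0+u'$ with $u'$ orthogonal to $1$ and $f_0$. Then $q_n(u)=q_n(u')\ge c\|u'\|_n^2$, and $\gamma|a|=|\Phi_n(u')|\le C\|u'\|_n$. In the second part, $q_n(f_1,u)=q_n(f_1)=0$. We may therefore subtract a multiple of $f_1$ to obtain $\int_{K_n}bu=0$ without changing $q_n(u)$.
\end{proof}

The use of a Dirichlet eigenfunction as a null direction of the Neumann form resembles Filonov's argument in \cite{Filonov}.

\subsection{Solvability and the interface constants}

For $s<0$, the mean in $t$ of a solution is a combination of $e^{\pm\ii ks}$. We remove this part and retain its value $E$ and its derivative $J$ at $s=0$. Let $\mathcal X$ consist of the functions $u$ that are $H^1$ on bounded subsets of each half of $\mathcal Z$, have zero mean in $t$ for $s<0$, and have a jump
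\[
 E(u):=u(0+,t)-u(0-,t)
\]
that is independent of $t$. Gradients are taken on each half separately. Write $L_0=-\nabla\cdot A\nabla-\lambda_*b$, so that $(L_0u)(\psi)=\sum_nq_n(u,\psi)$, and let $\delta(\psi)=\int_\T\psi(0+,t)\,dt$.

We say that $u$ \emph{decays} if $\|u\|_n\le Ce^{-c|n|}$ for some $c,C>0$. A distribution $F$ is \emph{localized} if $F(\psi)=\int(F'\psi+F''\cdot\nabla\psi)$, where $e^{c|s|}F'$ and $e^{c|s|}F''$ are square integrable for some $c>0$, and $F',F''$ have zero mean in $t$ for $s<0$. Fix a smooth function $\chi(s)$ that vanishes for $s\le0$ and equals one for $s\ge1$.

\begin{proposition}\label{prop:solve}
For every localized $F$ and all numbers $h,J$, there is a unique $u\in\mathcal X$ such that
\begin{equation}\label{eq:interface}
 L_0u+J\delta=F
\end{equation}
and $u-\chi u^\infty$ decays, where $u^\infty=hf_0+v\cdot\ff$ for some constant vector $v$. If $F$ is even, so is $u$. If $F$ is odd and $h=J=0$, then $u$ is odd and $E(u)=0$.
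\end{proposition}

\begin{proof}
No term of \eqref{eq:interface} sees the mean in $t$ of a test function on $s<0$. We may thus test with compactly supported elements of $\mathcal X$. Since $\delta$ and $L_0(\chi f_0)$ are localized, we may assume $h=J=0$. We treat the two parities separately, and write $Q=\sum_{n\in\Z}q_n$.

\textit{Step 1: even data.} For $n\ge0$ put $y_n=f_1\mathbf 1_{K_n}\in\mathcal X$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:yn}
 Q(y_n,\psi)=\Phi_{n+1}(\psi)-\Phi_n(\psi).
\end{equation}
Cutting off $f_0/\gamma$ gives uniformly bounded even functions $d_n\in\mathcal X$, supported near $s=n/2$, with $\Phi_j(d_n)=1$ for $j=n$ and $0$ otherwise. For $n=0$ we extend the mean-zero part of the trace to $s<0$. The function $u_1=-\sum_n\sum_{j\ge n}F(y_j)d_n$ decays, and $F_1=F-L_0u_1$ vanishes on every $y_n$.

Let $\mathcal H$ be the space of even $\psi\in\mathcal X$ with $\sum_n\|\psi\|_n^2<\infty$ and $\Phi_n(\psi)=\int_{K_n}b\psi=0$ for all $n\ge0$. The form $Q$ is coercive on $\mathcal H$. Hence there is $u_2\in\mathcal H$ with $Q(u_2,\psi)=F_1(\psi)$ for $\psi\in\mathcal H$. Both sides vanish on each $y_n$, so this identity needs only the constraints $\Phi_n(\psi)=0$. These are preserved under multiplication by a function of $s$.

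Let $\chi_n(s)$ rise linearly from $0$ to $1$ on $K_n$ and be constant on either side. For $n\ge0$, test with $\chi_nu_2$ and put $m_n=\sum_{j\ge n}q_j(u_2)$. Coercivity on $K_n$ gives the Saint-Venant inequality
\begin{equation}\label{eq:SV}
 m_{n+1}\le C(m_n-m_{n+1})+Ce^{-cn}.
\end{equation}
Thus $m_n$ decreases exponentially. Testing with $(1-\chi_n)u_2$ for $n<0$ gives the same conclusion on the left, and $u_2$ decays.

On compactly supported functions, $F_1-L_0u_2=\sum_nb_n\Phi_n$, where $b_n=(F_1-L_0u_2)(d_n)$ decreases exponentially. By \eqref{eq:yn},
\[
 u=u_1+u_2-\sum_{n\ge0}(b_0+\dots+b_n)y_n
\]
solves the equation. It converges exponentially to a multiple of $f_1$.

For uniqueness, let $F=0$. By \eqref{eq:yn}, $\Phi_n(u)$ is independent of $n$, and its limit is $\gamma h=0$. Write $u=u'+\sum a_ny_n$ with $u'\in\mathcal H$ decaying. Then $Q(u')=Q(u,u')=0$, so $u'=0$. Testing with $d_n$ gives $a_0=0$ and $a_n=a_{n-1}$.

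\textit{Step 2: odd data.} An odd element of $\mathcal X$ has no jump, and all $q_n$ are nonnegative on it. Let $a_n$ attain the minimum in Lemma~\ref{lem:block}(d). Comparing traces gives
\[
 |a_0|^2\le C(q_{-1}(u)+q_0(u)),\qquad |a_{n+1}-a_n|^2\le C(q_n(u)+q_{n+1}(u)).
\]
Hence $\|u\|_n^2\le C(1+|n|)Q(u)$. The odd functions with $Q(u)<\infty$ therefore form a Hilbert space on which $F$ is continuous, and the Riesz theorem gives a solution. Testing with $\chi_n(u-a_nf_2)$ yields \eqref{eq:SV}, because $f_2$ lies in the kernel of $q_j$ for $j\ge0$. Thus $q_n(u)$ decreases exponentially and $a_n$ converges exponentially. Decay on the left follows as before. If $F=0$, testing with $u$ cut off on distant blocks gives $Q(u)=0$, and so $u=0$.
\end{proof}

Let $W_0$ and $W_1$ be the solutions with $F=0$ and $(h,J)=(1,0)$ and $(0,1)$, respectively. Both are even. For a function $\phi$ on $\T$, set
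\[
 |\phi|_e^2=\sum_{n\ne0}(4\pi^2n^2-k^2)^{1/2}|\widehat\phi_n|^2 .
\]
This is the least value of $\sum_{n<0}q_n(u)$ over $u\in\mathcal X$ with $u(0+,\cdot)=\phi$. Put $\alpha_0=|f_0(0,\cdot)|_e$, and let $\alpha_1\in[0,\infty]$ be the best constant in the inequality $|\int_\T\phi|\le\alpha_1|\phi|_e$ for $\Phi_0(\phi)=0$.

\begin{proposition}\label{prop:constants}
There are constants $\theta\in\R$ and $\cc,\mm\ge0$ such that the solution $hW_0+JW_1$ has jump $E$ and limit $hf_0+v_1f_1$ given by
\begin{equation}\label{eq:law}
 E=\theta h-\mm J,\qquad \gamma v_1=\cc h+\theta J .
\end{equation}
If $\alpha_1<\infty$, then
\begin{equation}\label{eq:bounds}
 \cc\le\alpha_0^2,\qquad \mm\le\alpha_1^2,\qquad \Bigl|\theta-\int_\T f_0(0,t)\,dt\Bigr|\le\alpha_0\alpha_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u=hW_0+JW_1$, and let $u'\in\mathcal X$ be even with $u'-\chi(h'f_0+v_1'f_1)$ decaying. Test \eqref{eq:interface} with $(1-\chi_n)u'$. As $n\to\infty$, the contribution of $K_n$ tends to $-\gamma v_1h'$. Therefore
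\begin{equation}\label{eq:green}
 Q(u,u')=\gamma v_1h'-JE(u').
\end{equation}
Define $\cc=Q(W_0)$, $\mm=Q(W_1)$ and $\theta=E(W_0)$. Then \eqref{eq:law} follows from \eqref{eq:green} and $Q(W_1,W_0)=Q(W_0,W_1)=0$.

By Lemma~\ref{lem:block}(c), $Q(u')\ge|u'(0+,\cdot)|_e^2$ whenever $\Phi_n(u')$ is independent of $n$. By \eqref{eq:yn}, $\Phi_n(W_0)=\gamma$ and $\Phi_n(W_1)=0$. Hence $\cc,\mm\ge0$ and $\mm=|E(W_1)|\le\alpha_1\sqrt{\mm}$. Let $\tilde f_0\in\mathcal X$ be the extension of $f_0$ to $s<0$ of least energy. Then $Q(\tilde f_0)=\alpha_0^2$ and $Q(W_0,\tilde f_0)=\cc$, so
\[
 |W_0(0+,\cdot)-f_0(0,\cdot)|_e^2\le Q(W_0-\tilde f_0)=\alpha_0^2-\cc .
\]
Since $\Phi_0(W_0-\tilde f_0)=0$, the other two bounds follow.
\end{proof}

For an exterior wave $a_+e^{\ii ks}+a_-e^{-\ii ks}$ we have
\begin{equation}\label{eq:amplitudes}
 E=a_++a_-,\qquad J=\ii k(a_+-a_-).
\end{equation}
The law \eqref{eq:law} then reads
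\begin{equation}\label{eq:law2}
 a_-=\rho a_++\tau h,\qquad \gamma v_1=(\cc-\ii k\tau\theta)h+2\ii k\tau a_+,
\end{equation}
where
\begin{equation}\label{eq:rho}
 \rho=-\frac{1+\ii k\mm}{1-\ii k\mm},\qquad \tau=\frac{\theta}{1-\ii k\mm}.
\end{equation}
Note that $|\rho|=1$ and $\rho\ne1$. A normally incident wave couples to the Dirac modes exactly when $\theta\ne0$.

\section{Scattering by finite samples and trial fields}\label{sec:trial}

\subsection{Devices and their scattering matrices}

Fix a bounded connected Lipschitz domain $\Omega$. Its \emph{ports} are finitely many horizontal or vertical segments $\Sigma_j\subset\partial\Omega$ with endpoints in $\Z^2$. Their union is $\Sigma$. An integer translation and a rotation $R_j\in D_4$ give coordinates $(S,T)$ in which $\Sigma_j=\{S=0,\ 0<T<l_j\}$. We assume that, for some $d_0>0$, the half-strips $\{S<d_0,\ 0<T<l_j\}$ have disjoint closures. The part $0<S<d_0$ is the \emph{collar}. It lies in $\Omega$, and its sides $T=0$ and $T=l_j$ lie in $\partial\Omega$. The part $S<0$ is the \emph{lead}. Its closure meets $\overline\Omega$ only in $\overline{\Sigma_j}$.

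Let $N$ be a large integer and $\eps=1/N$. A \emph{device of size $N$} is an open set $D\subset\R^2$, with real, bounded and uniformly positive coefficients $A=A^\top$ and $b$, such that:
\begin{itemize}
\item[(i)] $D$ contains $N\Omega$, and the coefficients there are those of the crystal;
\item[(ii)] $D$ contains the dilated half-strips, their long sides lie in $\partial D$, and the dilated leads are filled with the exterior medium.
\end{itemize}
The boundary condition is the Neumann condition, except that a Dirichlet condition may be imposed on a closed part of $\partial D$ disjoint from the closed half-strips. Nothing else is assumed. In particular, $D$ may contain further crystal, arbitrary obstacles, or openings to free space.

On the $j$th dilated half-strip we use the coordinates $(s,t)=N(S,T)$, and we multiply every function written in these coordinates by the sign $\varsigma(R_j)$. With this convention $f_0$ and $\ff$ have the same expression at all ports. Let $e_\nu$ be the orthonormal basis of $L^2(\Sigma)$ formed by the cosines $\cos(\pi nT/l_j)$, $n\ge0$, on the individual ports, and write $-e_\nu''=\Lambda_\nu e_\nu$. A \emph{profile} is a finite combination $g=\sum g_\nu e_\nu$. Norms of amplitudes are taken in $L^2(\Sigma)$.

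Let $V\subset H^1(D)$ be the form domain, with squared norm $\int_D(A\nabla u\cdot\nabla\bar u+b|u|^2)$, and let $\|\cdot\|_*$ be the dual norm. Write $\|\cdot\|_b$ for the norm of $L^2(D,b\,dx)$, and set
\[
 \mathfrak q_z(u,\psi)=\int_D(A\nabla u\cdot\nabla\psi-zbu\psi),\qquad
 \delta_\nu(\psi)=\int_{N\Sigma}\psi\,e_\nu(\eps t)\,dt .
\]
The trace inequality in the leads gives $\|\delta_\nu\|_*\le CN^{1/2}$. For $\im z>0$, define $\mathcal R(z):V'\to V$ by $\mathfrak q_z(\mathcal R(z)r,\cdot)=r$. Put $\beta_\nu=(z-\eps^2\Lambda_\nu)^{1/2}$ with $\im\beta_\nu>0$. The mode $\nu$ \emph{propagates} if $\eps^2\Lambda_\nu<\re z$. Sums over $\nu$ below run over the propagating modes. The solution with incident amplitude $g$, normalized by flux, is
\begin{equation}\label{eq:solution}
 u_g=\sum_\nu(k/\beta_\nu)^{1/2}g_\nu\bigl[\mathbf 1_{s<0}(e^{\ii\beta_\nu s}-e^{-\ii\beta_\nu s})e_\nu(\eps t)-2\ii\beta_\nu\mathcal R(z)\delta_\nu\bigr].
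\end{equation}
The outgoing amplitude radiated by a source $r$, and the scattering matrix, are
\begin{equation}\label{eq:S}
 \Out_N(z)r=\eps\sum_\nu(\beta_\nu/k)^{1/2}\delta_\nu(\mathcal R(z)r)e_\nu,\qquad
 \Sc_N(z)g=-g-2\ii\sum_\nu(k\beta_\nu)^{1/2}g_\nu\Out_N(z)\delta_\nu .
\end{equation}
By the spectral theorem, $r'(\mathcal R(z)r)$ is a combination of Herglotz functions for $r,r'\in V'$. It has a boundary value at almost every real $\lambda$, and this defines the above quantities at real frequencies. The matrix $\Sc_N$ is symmetric.

Fix $k_1\in(k,2\pi)$ and let $\mathcal I=(\lambda_*/2,k_1^2)$. We call $r\in V'$ \emph{interior} if it vanishes on $\xi(s)e_\nu(\eps t)$ whenever $\xi\in C_c^\infty(-\infty,0)$ and $\eps^2\Lambda_\nu<k_1^2$.

\begin{lemma}\label{lem:radiation}
There is $C$, depending only on $\mathcal I$, such that for every device, every interior $r$ and $0<\sigma\le1$,
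\begin{equation}\label{eq:radiation}
 \int_{\mathcal I}\|\Out_N(\lambda+\ii\sigma)r\|^2\,d\lambda+\sigma\sup_{\lambda\in\mathcal I}\|\Out_N(\lambda+\ii\sigma)r\|^2\le C\eps\|r\|_*^2 .
\end{equation}
Moreover, $\|\Sc_N(\lambda)\|\le1$ for almost every $\lambda\in\mathcal I$.
\end{lemma}

\begin{proof}
Let $z=\lambda+\ii\sigma$. In the leads, the $\nu$th component of $\mathcal R(z)r$ is $c_\nu e^{-\ii\beta_\nu s}e_\nu(\eps t)$ with $c_\nu=\eps\delta_\nu(\mathcal R(z)r)$. Since $\sigma=2\re\beta_\nu\im\beta_\nu$,
\begin{equation}\label{eq:flux}
 N\sum_\nu\re\beta_\nu|c_\nu|^2\le\sigma\|\mathcal R(z)r\|_b^2=\int_0^\infty\frac{\sigma(1+y)}{(y-\lambda)^2+\sigma^2}\,dm_r(y),
\end{equation}
where the spectral measure $m_r$ has mass $\|r\|_*^2$. The integral of the kernel over $\lambda\in\mathcal I$ is bounded uniformly in $y$ and $\sigma$, and the kernel is at most $C/\sigma$. Also $|\beta_\nu|\le\sqrt2\re\beta_\nu$ for propagating modes. This proves \eqref{eq:radiation}.

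Now take $r=\sum(k\beta_\nu(\lambda))^{1/2}g_\nu\delta_\nu$ and $o=\Out_N(\lambda)r$. The middle term of \eqref{eq:flux} equals $\im\bar r(\mathcal R(z)r)$. Letting $\sigma\to0$ gives $\|o\|^2\le\im\int_\Sigma\bar go$, which is the inequality $\|g+2\ii o\|\le\|g\|$.
\end{proof}

Estimate \eqref{eq:radiation} is a smoothing estimate in the sense of Kato \cite{Kato}. Its use here is that the constant does not depend on the device.

\subsection{From trial fields to scattering estimates}

Let $a_\pm$ be profiles, and define $E$ and $J$ by \eqref{eq:amplitudes}. A \emph{trial field} with amplitudes $a_\pm$ is a function $U$ that is $H^1$ in the leads and in the rest of $D$, satisfies the Dirichlet condition if there is one, and has jump $E(\eps t)$ across the ports. In the leads we require $U(s,\cdot)$ to be orthogonal to all modes with $\eps^2\Lambda_\nu<k_1^2$. Its \emph{residual} at $\lambda_0$ is the interior functional
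\[
 r=\mathfrak q_{\lambda_0}(U,\cdot)+\sum_\nu J_\nu\delta_\nu ,
\]
where $\nabla U$ is taken on each side of the ports separately.

\begin{lemma}\label{lem:trial}
Let $U$ be a trial field with residual $r$ at $\lambda_0$, and let $F$ be interior. Suppose that $0<w\le1$ and $(\lambda_0-w,\lambda_0+w)\subset\mathcal I$. Put $\vartheta=\eps^2+|\lambda_0-\lambda_*|+w$. Then, for large $N$,
\begin{equation}\label{eq:trial}
 \int_{|\lambda-\lambda_0|<w}\|\Sc_Na_++\Out_NF-a_-\|^2\,d\lambda\le C\eps\bigl(\|r-F\|_*^2+w^2\|U\|_b^2\bigr)+C'\vartheta^2 .
\end{equation}
The integrand at the complex point $\lambda_0+\ii w$ is at most $w^{-1}$ times the right side. The constant $C$ depends only on $\mathcal I$. The constant $C'$ and the lower bound on $N$ depend also on the modes present in $a_\pm$ and on a bound for $\|a_\pm\|$.
\end{lemma}

\begin{proof}
Let $z=\lambda+\ii\sigma$ with $0<\sigma\le w$. For the finitely many modes in $a_\pm$ we have $\beta_\nu=k+O(\vartheta)$. Set $\tilde a_{+,\nu}=(k/\beta_\nu)^{1/2}a_{+,\nu}$ and $\tilde a_{-,\nu}=E_\nu-\tilde a_{+,\nu}$. The function
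\[
 U_z=U+\mathbf 1_{s<0}\sum_\nu(\tilde a_{+,\nu}e^{\ii\beta_\nu s}+\tilde a_{-,\nu}e^{-\ii\beta_\nu s})e_\nu(\eps t)
\]
has no jump. Integration by parts in the leads gives
\[
 \mathfrak q_z(U_z,\cdot)=r_z:=r-(z-\lambda_0)bU+\sum_\nu O(\vartheta)\delta_\nu ,
\]
with a sum over the same modes. The growing parts of $U_z$ and $u_{a_+}$ agree, so $U_z-u_{a_+}=\mathcal R(z)r_z$. Comparing outgoing amplitudes, we find
\[
 \Sc_N(z)a_++\Out_N(z)F-a_-=-\Out_N(z)(r_z-F)+O(\vartheta).
\]
Apply Lemma~\ref{lem:radiation} separately to $r-F$, $bU$ and the $\delta_\nu$, none of which depends on $z$. This gives the bound at $\lambda_0+\ii w$, and it gives \eqref{eq:trial} on the line $\im z=\sigma$. Fatou's lemma lets $\sigma$ tend to zero.
\end{proof}

\subsection{Construction of trial fields}

We combine the usual two-scale expansion at a Bloch eigenvalue \cite{AP,Guzina} with Proposition~\ref{prop:solve}. If $B(X,x)$ is a finite sum of products of a smooth function of $X$ and a locally $H^1$ function of $x$, then
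\[
 L_0[B(\eps x,x)]=(L_0B+\eps L_1B+\eps^2L_2B)(\eps x,x).
\]
On the right $L_0$ acts in $x$, while $L_1=-\nabla_x\cdot A\nabla_X-\nabla_X\cdot A\nabla_x$ and $L_2=-\nabla_X\cdot A\nabla_X$. For a periodic $H^{-1}$ distribution $F$, put $\Pi F=\sum_{i=0}^2F(f_i)bf_i$. Let $\mathcal GF$ be the periodic solution of $L_0u=F-\Pi F$ that is $b$-orthogonal to $f_0,f_1,f_2$. These operations commute with the lattice symmetries. By Assumption~\ref{ass} and parity,
\begin{equation}\label{eq:dirac}
 \Pi L_1\bigl(h(X)f_0+v(X)\cdot\ff\bigr)=\gamma b\bigl(-(\dv v)f_0+\nabla h\cdot\ff\bigr).
\end{equation}

We regard $\chi(s)$ as a function on $N\Omega$ and the leads, equal to one outside the half-strips. Residuals will consist of two kinds of terms. A \emph{cell term of order $j$} is $\eps^j\chi\,\varphi(\eps x)F$, where $\varphi$ is smooth and $F$ is a periodic $H^{-1}$ distribution. A \emph{layer term of order $j$} is $\eps^j\varphi(\eps t)F$, where $\varphi$ is a trigonometric polynomial and $F$ is localized. Summing over $O(N^2)$ cells in the first case and $O(N)$ rows of cells in the second gives
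\begin{equation}\label{eq:orders}
 \|\text{cell term of order }j\|_*\le C\eps^{j-1},\qquad \|\text{layer term of order }j\|_*\le C\eps^{j-1/2}.
\end{equation}
Decaying functions are cut off inside the collars by a factor $\zeta(\eps s)$, where $\zeta=1$ on the leads and near the ports. This produces exponentially small errors, which we omit. All our fields extend evenly across the sides of the half-strips by the same formulas. The coefficients are symmetric there, and test functions can be reflected as well. Hence these sides contribute no boundary term.

An envelope $(h,v)\in C^\infty(\overline\Omega;\mathbb C\times\mathbb C^2)$ is \emph{admissible} if it has the following properties. It vanishes near $\partial\Omega$, except along the ports and the parts $S<d_0$ of the collar sides. It extends smoothly across these sides, with $h$ and $v_S$ even and $v_T$ odd. Near the ports, $h=h(T)$ is a profile, $v_T=0$, and $\gamma v_S=\cc h(T)+\theta J(T)$ for a given profile $J$.

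\begin{proposition}\label{prop:trial}
Let $(h,v)$ be admissible and $\kappa\in\R$. Define $a_\pm$ by \eqref{eq:amplitudes} with $E=\theta h-\mm J$. There are trial fields $U$ with these amplitudes, supported in the closure of $N\Omega$ and the leads, such that
\[
 \bigl\|U-\mathbf 1_{N\Omega}\bigl(h(\eps x)f_0+v(\eps x)\cdot\ff\bigr)\bigr\|_b\le CN^{1/2}.
\]
Their residual at $\lambda_*+\eps\gamma\kappa$ is
\begin{equation}\label{eq:residual}
 r=\eps\gamma\chi b\bigl[-(\dv v+\kappa h)(\eps x)f_0+(\nabla h-\kappa v)(\eps x)\cdot\ff\bigr]+r',\qquad
 \|r'\|_*\le C(\eps+|\kappa|\eps^{1/2}).
\end{equation}
The constants are independent of $N$ and of the device.
\end{proposition}

\begin{proof}
Put $B_0=hf_0+v\cdot\ff$ and $B=(B_0-\eps\mathcal GL_1B_0)(\eps x,x)$. By \eqref{eq:dirac}, the residual of $B$ away from the ports is the first term in \eqref{eq:residual} plus cell terms of order at least two.

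Near a port, write $\varphi_0=h$ and $\varphi_1=J$. Then $B_0=\sum_{i=0}^1\varphi_i(T)W_i^\infty$ by \eqref{eq:law}. Define $L_1^tu=-\nabla\cdot(uA\mathbf e_2)-\mathbf e_2\cdot A\nabla u$, so that $L_1(\varphi(T)u)=\varphi'L_1^tu$. This operator reverses parity. The distribution
\[
 F_i=\chi\Pi L_1^tW_i^\infty-L_1^tW_i+L_0(\chi\mathcal GL_1^tW_i^\infty)
\]
is therefore odd. It equals $-L_1^t(W_i-W_i^\infty)$ for $s>1$ and $-L_1^tW_i$ for $s<0$, so it is localized. Let $V_i$ be the odd solution of $L_0V_i=F_i$. It has no jump and tends to a multiple of $f_2$. Choose $\zeta$ so that the envelope depends only on $T$ on the part $S\ge0$ of its support, and set
\[
 U=\chi B+\zeta(\eps s)\sum_{i=0}^1\bigl[\varphi_i(\eps t)(W_i-\chi W_i^\infty)+\eps\varphi_i'(\eps t)V_i\bigr].
\]
The jump of $U$ is $\theta h-\mm J$. In the leads all its frequencies in $t$ have modulus at least $2\pi-O(\eps)>k_1$. Thus $U$ is a trial field, and the $L^2$ bound is immediate.

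Where $\zeta=1$ we have
\[
 U=\sum_i\bigl[\varphi_iW_i+\eps\varphi_i'(V_i-\chi\mathcal GL_1^tW_i^\infty)\bigr].
\]
The residual of order zero vanishes by \eqref{eq:interface}. By the choice of $V_i$, the residual of order one is
\[
 \eps\sum_i\bigl[\varphi_i'\chi\Pi L_1^tW_i^\infty-\gamma\kappa b\varphi_iW_i\bigr].
\]
This is the first term in \eqref{eq:residual}, plus $\kappa$ times layer terms of order one. All other terms have order at least two. Where $\zeta$ varies, $U-B$ is, up to exponentially small errors, a combination of the functions $\eps\zeta(\eps s)\varphi_i'(\eps t)f_2$. These contribute cell terms of order at least two. The estimate follows from \eqref{eq:orders}.
\end{proof}

\section{The zero-index law for finite samples}\label{sec:zero}

\subsection{Arbitrary shapes and obstacles}

For $\varphi\in C_c^\infty(\Omega)$, the singlet envelope of the scattering solution, tested against $\varphi$, is
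\[
 H_N(g;\varphi)=\frac1{N^2}\int_{N\Omega}b\,u_g\,f_0\,\varphi(x/N)\,dx .
\]
Fix $\varphi_*\in C_c^\infty(\Omega)$ with integral one and write $h_N(g)=H_N(g;\varphi_*)$. Fix also $w_0\in(0,1]$ with $(\lambda_*-2w_0,\lambda_*+2w_0)\subset\mathcal I$.

\begin{theorem}\label{thm:universal}
Let $g'$ be a profile and $\varphi\in C_c^\infty(\Omega)$. There are $C$ and $N_0$, depending only on the crystal, on $\Omega$ and its ports, and on $g',\varphi,\varphi_*$, such that the following statements hold for every device of size $N\ge N_0$ and every $0<w\le w_0$.
\begin{itemize}
\item[(a)] If $\int_\Sigma g'=0$, then
\begin{equation}\label{eq:meanzero}
 \int_{|\lambda-\lambda_*|<w}\|\Sc_N(\lambda)g'-\rho g'\|^2\,d\lambda\le C(N^{-3}+Nw^2).
\end{equation}
\item[(b)] Let $g$ be any combination of propagating modes with $\|g\|\le1$. It may depend on $N$, and measurably on $\lambda$. Then
\begin{align}
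 \int_{|\lambda-\lambda_*|<w}\Bigl|H_N(g;\varphi)-h_N(g)\int_\Omega\varphi\Bigr|^2d\lambda&\le C(N^{-3}+Nw^2),\label{eq:phase}\\
 \int_{|\lambda-\lambda_*|<w}\Bigl|\int_\Sigma\bigl(\Sc_Ng-\rho g-\tau h_N(g)\bigr)g'\Bigr|^2d\lambda&\le C(N^{-3}+Nw^2).\label{eq:rankone}
\end{align}
\end{itemize}
\end{theorem}

After division by $w$, the right sides tend to zero whenever $N^{-3}\ll w\ll N^{-1}$. Estimate \eqref{eq:phase} says that the singlet has the same amplitude and phase throughout $\Omega$. By \eqref{eq:rankone}, the rest of the device affects slowly varying outgoing beams only through this one amplitude. This is the counterpart, for a crystal, of the doping law of \cite{doping,KV}.

\begin{proof}
Suppose first that $g'$ and $\varphi$ satisfy
\begin{equation}\label{eq:compat}
 \int_\Omega\varphi=2\ii k\tau\int_\Sigma g' .
\end{equation}

\textit{Step 1: a flow between the ports.} We construct an admissible envelope with $h=0$, with $\gamma v_S=2\ii k\tau g'$ on the ports, and with $-\gamma\dv v=\varphi$. On the $j$th collar let $G(T)=2\ii k\tau\gamma^{-1}\int_0^Tg'$. Choose a smooth $\tilde G$ that equals $0$ near $T=0$ and $G(l_j)$ near $T=l_j$. Put
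\[
 \Psi=\zeta_1(S)G(T)+(1-\zeta_1(S))\tilde G(T),
\]
where $\zeta_1=1$ near $S=0$ and $\zeta_1=0$ for $S\ge d_0/3$. The field $(\partial_T\Psi,-\partial_S\Psi)$ is divergence-free and has the required port value and reflection symmetry. For $S\ge d_0/3$ it vanishes near the sides. Cut it off between $S=d_0/2$ and $S=3d_0/4$, and sum over the collars. The resulting field $v^0$ has $\dv v^0\in C_c^\infty(\Omega)$. By \eqref{eq:compat}, the function $-\varphi/\gamma-\dv v^0$ has integral zero. Since $\Omega$ is connected, it is the divergence of a field in $C_c^\infty(\Omega;\mathbb C^2)$. Adding this field to $v^0$ gives $v$.

\textit{Step 2: the estimate with a source.} Apply Proposition~\ref{prop:trial} with $\kappa=0$ and $J=\ii k(1-\rho)g'$. By \eqref{eq:law2}, the amplitudes are $a_+=g'$ and $a_-=\rho g'$. With $F_\varphi=\eps b\varphi(\eps x)f_0$, we have $\|r-F_\varphi\|_*\le C\eps$ and $\|U\|_b\le CN$. Lemma~\ref{lem:trial} gives
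\begin{equation}\label{eq:source}
 \int_{|\lambda-\lambda_*|<w}\|\Sc_Ng'+\Out_NF_\varphi-\rho g'\|^2\,d\lambda\le C(N^{-3}+Nw^2).
\end{equation}
The case $\varphi=0$ is part (a).

\textit{Step 3: reciprocity.} The symmetry of $\mathcal R(z)$, together with \eqref{eq:solution} and \eqref{eq:S}, gives $H_N(g;\varphi)=-2\ii k\int_\Sigma g\,\Out_NF_\varphi$. Since $\Sc_N$ is symmetric,
\[
 \int_\Sigma g\,(\Sc_Ng'+\Out_NF_\varphi-\rho g')=\int_\Sigma(\Sc_Ng-\rho g)g'+\frac{\ii}{2k}H_N(g;\varphi).
\]
Now let $g'$ and $\varphi$ be arbitrary. The pairs $(0,\varphi-\varphi_*\int_\Omega\varphi)$ and $(g',2\ii k\tau\varphi_*\int_\Sigma g')$ both satisfy \eqref{eq:compat}. Applying \eqref{eq:source} to them proves \eqref{eq:phase} and \eqref{eq:rankone}, respectively.
\end{proof}

\subsection{Tunnelling and cloaking}

Call a device \emph{tiled} if it has no Dirichlet boundary and if its part outside the leads is, up to a null set, a union of cells that are contained in $D$ and filled with crystal. Its walls may be any staircases along cell edges, and they may depend on $N$. Omitted cells are sound-hard obstacles. Let $P$ be the orthogonal projection of $L^2(\Sigma)$ onto the constants. For $\theta\ne0$, define
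\begin{equation}\label{eq:Sstar}
 \Sc_*=\rho(I-P)+\rho'P,\qquad
 \rho'=\frac{k(\theta^2+\cc\mm)-\ii\cc}{k(\theta^2+\cc\mm)+\ii\cc}.
\end{equation}

\begin{theorem}\label{thm:cloak}
Suppose that $\theta\ne0$. For every profile $g$ and every $M$ there are $C$ and $N_0$ such that every tiled device of size $N\ge N_0$ with at most $MN^2$ cells satisfies
\begin{equation}\label{eq:cloak}
 \int_{|\lambda-\lambda_*|<w}\|\Sc_N(\lambda)g-\Sc_*g\|^2\,d\lambda\le C(N^{-3}+Nw^2),\qquad 0<w\le w_0 .
\end{equation}
At the Dirac frequency itself, with damping $0<\sigma\le w_0$,
\begin{equation}\label{eq:damped}
 \|\Sc_N(\lambda_*+\ii\sigma)g-\Sc_*g\|^2\le C\bigl(N^{-3}\sigma^{-1}+N\sigma\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For $g$ of mean zero, \eqref{eq:cloak} is \eqref{eq:meanzero}. It remains to treat constant $g$. By \eqref{eq:law}, the solution $W=\theta W_0-\cc W_1$ has limit $\theta f_0$, with $E=\theta^2+\cc\mm$ and $J=-\cc$. Its amplitudes are $a_\pm=\frac12(\theta^2+\cc\mm\pm\ii\cc/k)$. Thus $a_+\ne0$ and $a_-=\rho'a_+$.

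Let $U=W$ in the leads and $U=\theta f_0+\zeta(\eps s)(W-\theta f_0)$ in the collars, and let $U=\theta f_0$ in all other cells. The function $f_0$ is even across every edge and every midline of a cell. By reflection, it solves the Neumann problem in each cell. The residual of $U$ at $\lambda_*$ therefore comes only from the cutoff, and it is exponentially small. Since $\|U\|_b\le CN$, Lemma~\ref{lem:trial} proves \eqref{eq:cloak}. Its bound at the complex point, applied to the same trial fields, proves \eqref{eq:damped}.
\end{proof}

\begin{remark}\label{rem:transmission}
The limiting transmission coefficient between the fundamental modes of two ports is
\[
 (\rho'-\rho)\frac{\sqrt{l_il_j}}{|\Sigma|},\qquad
 \rho'-\rho=\frac{2k\theta^2}{(1-\ii k\mm)\bigl(k(\theta^2+\cc\mm)+\ii\cc\bigr)} .
\]
Incident plane waves leave as plane waves. A bent channel with two equal ports, containing obstacles that are many wavelengths wide, has the same limit in modulus and phase as a straight channel without obstacles. This common transmission is perfect exactly when $\cc=\mm=0$.
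\end{remark}

\section{Resonances of the central band}\label{sec:stokes}

We now show that the zero-index law fails at some frequencies, even in a straight channel. Let $\Omega=(-1,1)\times(0,1)$, with its two vertical sides as ports, and let $D=\R\times(0,N)$. Take $g=\cos\pi T$ on both ports. Then $\Sc_*g=\rho g$.

\begin{theorem}\label{thm:sharp}
Suppose that $\theta\ne0$. There are $\mu>0$ and $\mu_1\in\R$ such that, with $\lambda_N=\lambda_*+\mu N^{-2}+\mu_1N^{-3}$ and $N$ large,
\begin{equation}\label{eq:resonance}
 \int_{|\lambda-\lambda_N|<w}\|\Sc_N(\lambda)g-g\|^2\,d\lambda\le C(N^{-4}+N^3w^2),\qquad 0<w\le w_0 .
\end{equation}
Consequently, the set
\[
 \bigl\{\lambda:\ |\lambda-\lambda_*|<2\mu N^{-2},\ \ \|\Sc_N(\lambda)g-\Sc_*g\|\ge\tfrac12|1-\rho|\,\|g\|\bigr\}
\]
has measure between $cN^{-3}$ and $CN^{-3}$, with $c>0$.
\end{theorem}

\subsection{The Stokes system}

Let $B_0=v\cdot\ff$. Inversion in $x$ changes the sign of $\ff$ and preserves $f_0$. It anticommutes with $L_1$ and commutes with $\mathcal G$ and $L_2$. Hence $(L_2-L_1\mathcal GL_1)B_0$ has no singlet component, and
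\[
 \Pi(L_2-L_1\mathcal GL_1)B_0=b\,(\mathcal Mv)\cdot\ff
\]
defines a homogeneous second-order operator $\mathcal M$ with real constant coefficients. It commutes with $D_4$. On divergence-free fields the mixed derivatives can be eliminated, which leaves
\[
 \mathcal Mv=-\bigl((\eta_2\partial_1^2+\eta_1\partial_2^2)v_1,\ (\eta_1\partial_1^2+\eta_2\partial_2^2)v_2\bigr)
\]
with real constants $\eta_1,\eta_2$. We consider the eigenvalue problem
\begin{equation}\label{eq:stokes}
 \mathcal Mv+\gamma\nabla p=\mu v,\qquad \dv v=0,\qquad v=0\ \text{ on }X_1=\pm1,
\end{equation}
for fields of the form
\begin{equation}\label{eq:stream}
 v=\bigl(\pi\psi(X_1)\cos\pi X_2,\ -\psi'(X_1)\sin\pi X_2\bigr),\qquad p=p_0(X_1)\cos\pi X_2,
\end{equation}
with $\psi$ even and $p_0$ odd.

\begin{lemma}\label{lem:stokes}
We have $\eta_1>0$. Problem \eqref{eq:stokes} has a real solution of the form \eqref{eq:stream} with $\mu>0$ and $p_0(-1)\ne0$. For every smooth real field $F=(F_1(X_1)\cos\pi X_2,F_2(X_1)\sin\pi X_2)$ with $F_1$ even and $F_2$ odd, there are $\mu_1\in\R$ and $(v^1,p^1)$ of the form \eqref{eq:stream} such that
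\[
 (\mathcal M-\mu)v^1+\gamma\nabla p^1=\mu_1v+F,\qquad v^1=0\ \text{ on }X_1=\pm1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dirac}, $\Pi L_1(X_1f_2)=0$. Hence the odd function $u=sf_2-\mathcal GL_1(X_1f_2)$ solves $L_0u=0$ in the infinite crystal, and $u(s+1,t)=u(s,t)+f_2(s,t)$. The definition of $\mathcal M$ gives
\[
 \eta_1=\int_Y(f_2A\nabla u-uA\nabla f_2)\cdot\mathbf e_1\,dx .
\]
The vector field in parentheses is divergence-free, so $\eta_1$ is its flux through $s=0$. The conormal derivative of $f_2$ vanishes on $s=0$ and $s=1$. Thus those of $u$ on the two circles agree, and $\eta_1$ is their pairing with $f_2$. Green's identity now gives $\eta_1=q_0(u)+q_1(u)\ge0$. If $\eta_1=0$, Lemma~\ref{lem:block}(d) makes $u$ a single multiple of $f_2$ on $0<s<1$. This contradicts $u(1,\cdot)-u(0,\cdot)=f_2(0,\cdot)\ne0$.

The second component of \eqref{eq:stokes} gives $\gamma\pi p_0=\eta_1\psi'''+(\mu-\eta_2\pi^2)\psi'$. The first then becomes
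\begin{equation}\label{eq:ode}
 \eta_1\psi''''-2\eta_2\pi^2\psi''+\eta_1\pi^4\psi=\mu(\pi^2\psi-\psi''),\qquad \psi(\pm1)=\psi'(\pm1)=0 .
\end{equation}
For large $\mu$ the even solutions of the differential equation are spanned by $\cos\xi_1X_1$ and $\cosh\xi_2X_1$. Here $\xi_1,\xi_2>0$ depend continuously on $\mu$, and $\xi_1\to\infty$, $\xi_2\to\pi$ as $\mu\to\infty$. Take
\[
 \psi=\cosh\xi_2\cos\xi_1X_1-\cos\xi_1\cosh\xi_2X_1 .
\]
The condition $\psi'(1)=0$ reads $\xi_1\sin\xi_1\cosh\xi_2+\xi_2\cos\xi_1\sinh\xi_2=0$. The left side has alternating signs at $\xi_1\in\pi\Z$, so it has arbitrarily large roots $\mu$. At a root, $\cos\xi_1\ne0$ and
\[
 \gamma\pi p_0(1)=\eta_1\psi'''(1)=-\eta_1(\xi_1^2+\xi_2^2)\xi_2\cos\xi_1\sinh\xi_2\ne0 .
\]

Eliminating $p^1$ in the same way leads to \eqref{eq:ode} with the additional right side $\mu_1(\pi^2\psi-\psi'')+\pi F_1+F_2'$, which is even. This boundary value problem is self-adjoint, and its even kernel is spanned by $\psi$. The solvability condition determines a real $\mu_1$, because $\int(\pi^2\psi^2+\psi'^2)>0$.
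\end{proof}

\subsection{Proof of the resonance estimate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We build a real trial field at $\lambda_N$ with $J=0$. All fields and residuals will be odd under $x_1\mapsto-x_1$, so it suffices to describe the left port. Each term will be the product of $\cos\pi X_2$ and a factor even in $x_2$, or of $\sin\pi X_2$ and a factor odd in $x_2$. The operations below preserve this class, and its members reflect evenly at the walls. We use three corrections.

(I) Given $(\tilde v,\tilde p)$ and $j\ge0$, add $\eps^j\chi(B_0+\eps B_1+\eps^2B_2)(\eps x,x)$, where
\[
 B_0=\tilde v\cdot\ff,\qquad B_1=\tilde pf_0-\mathcal GL_1B_0,\qquad B_2=-\mathcal G(L_1B_1+L_2B_0).
\]
This adds to the residual the cell terms
\[
 -\eps^{j+1}\gamma\chi b(\dv\tilde v)f_0+\eps^{j+2}\chi b\bigl((\mathcal M-\mu)\tilde v+\gamma\nabla\tilde p\bigr)\cdot\ff
\]
and cell terms of order at least $j+3$. The commutator with $\chi$ is supported in $0\le s\le1$. Taylor expansion in $\eps s$ writes it as a sum of layer terms of order at least $j$, with a remainder of norm $O(\eps^3)$. The order is at least $j+1$ if $\tilde v$ vanishes on the ports.

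(II) To remove a layer term $\eps^j\varphi(\eps t)F$, solve $L_0u=-F$ with $h=J=0$ by Proposition~\ref{prop:solve}. Choose $\tilde v$ of the form \eqref{eq:stream} with $\tilde v\cdot\ff=\varphi u^\infty$ on the port. Add $\eps^j\zeta(\eps s)\varphi(\eps t)(u-\chi u^\infty)$ and the field (I) for $(\tilde v,0)$. The layer terms of order $j$ cancel. The new layer terms have order at least $j+1$, and the new cell terms have order at least $j+2$. The jump changes by $\eps^jE(u)\varphi$.

(III) To remove a cell term $\eps^j\chi F(\eps x,x)$ with $\Pi F=0$, add $-\eps^j\chi(\mathcal GF)(\eps x,x)$. The new cell terms have order at least $j+1$, and the new layer terms have order at least $j$.

\textit{Step 1: the leading field.} Start with (I) for $j=0$ and the eigenfunction $(v,p)$ of Lemma~\ref{lem:stokes}. The cell terms have order at least three and the layer terms have order at least one. On the port $v=0$ and $\dv v=0$, so the only first derivative of $v$ that can be nonzero there is $\partial_1v_2$. Its contribution is odd in $t$. The even layer term of order one is therefore $\eps p_0(-1)\cos(\pi\eps t)L_0(\chi f_0)$. Remove the layer terms of order one by (II). By uniqueness, the solution of $L_0u=-L_0(\chi f_0)$ used there is $W_0-\chi f_0$. Thus the jump becomes $\eps\theta p_0(-1)g$. The cell terms still have order at least three.

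\textit{Step 2: the remaining corrections.} Remove the singlet component of the cell terms of order three by (I) with $j=2$ and a field $\tilde v=(0,\tilde v_2(X_1)\sin\pi X_2)$ of the required divergence. Their doublet component has the form $-\eps^3\chi b(\mu_1v+F)\cdot\ff$, where $F$ is as in Lemma~\ref{lem:stokes} and does not depend on $\mu_1$. Choose $\mu_1$ by that lemma, and remove this component by (I) with $j=1$ and $(v^1,p^1)$. Remove the rest by (III). The cell terms now have order at least four and the layer terms have order at least two. Finally, remove the layer terms of order two by (II). By \eqref{eq:orders}, the resulting trial field satisfies
\[
 \|r\|_*\le C\eps^{5/2},\qquad \|U\|_b\le CN,\qquad J=0,\qquad E=\eps\bigl(\theta p_0(-1)+O(\eps)\bigr)g .
\]

\textit{Step 3: conclusion.} Since $\theta p_0(-1)\ne0$, we can multiply by a constant of order $N$ to obtain $a_+=a_-=g$. Then $\|r\|_*^2\le C\eps^3$ and $\|U\|_b^2\le CN^4$, and Lemma~\ref{lem:trial} gives \eqref{eq:resonance}. Take $w=cN^{-3}$. The mean of the integrand is at most $C(c+(cN)^{-1})$. For small $c$ and large $N$, it follows that $\|\Sc_Ng-g\|\le\frac12|1-\rho|\|g\|$ on at least half of this window. This proves the lower bound on the measure. The upper bound follows from \eqref{eq:cloak} with $w=2\mu N^{-2}$ and Chebyshev's inequality.
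\end{proof}

\section{Effective scattering on the conical branches}\label{sec:cone}

At detunings of order $N^{-1}$ the envelope has a wavelength comparable to the sample. Let $D_N$ be the tiled device formed by the leads and all cells that meet $N\Omega$, with no walls between adjacent cells. After a small decrease of $d_0$, it is a device for large $N$. For $\kappa\ne0$ and $g\in L^2(\Sigma)$, consider the problem
\begin{equation}\label{eq:effective}
 \left\{\begin{aligned}
 \Delta h+\kappa^2h&=0&&\text{in }\Omega,\\
 \partial_nh&=0&&\text{on }\partial\Omega\setminus\Sigma,\\
 \gamma\,\partial_Sh&=\kappa\bigl[(\cc-\ii k\tau\theta)h+2\ii k\tau g\bigr]&&\text{on }\Sigma,
 \end{aligned}\right.
 \qquad \Sc^{\rm eff}(\kappa)g:=\rho g+\tau h|_\Sigma .
\end{equation}
Negative values of $\kappa$ correspond to the lower cone, where the refractive index is negative.

\begin{theorem}\label{thm:cone}
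Suppose that $\theta\ne0$. Problem \eqref{eq:effective} has a unique solution in $H^1(\Omega)$ for every real $\kappa\ne0$. For every profile $g$ and every $K>0$, the scattering matrices of $D_N$ satisfy
\[
 \lim_{N\to\infty}\int_{-K}^K\bigl\|\Sc_N(\lambda_*+\gamma\kappa/N)g-\Sc^{\rm eff}(\kappa)g\bigr\|^2\,d\kappa=0 .
\]
\end{theorem}

\begin{proof}
\textit{Step 1: the limit problem.} Green's formula gives $\im\int_\Sigma\bar h\,\partial_Sh=0$. The number $\cc-\ii k\tau\theta$ has imaginary part $-k\theta^2/(1+k^2\mm^2)\ne0$. If $g=0$, both Cauchy data therefore vanish on $\Sigma$, and $h=0$ by unique continuation. The Fredholm alternative gives existence, and the solution is continuous in $\kappa\ne0$. The field $v=\nabla h/\kappa$ satisfies $\dv v+\kappa h=0$, and \eqref{eq:law2} holds on $\Sigma$ with $a_+=g$ and $a_-=\Sc^{\rm eff}g$. By \eqref{eq:law} and \eqref{eq:amplitudes},
\[
 k(\|a_+\|^2-\|a_-\|^2)=\im\int_\Sigma\bar EJ=\gamma\im\int_\Sigma\bar hv_S=0 .
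\]
Thus $\Sc^{\rm eff}(\kappa)$ is an isometry.

\textit{Step 2: smooth envelopes.} Fix $\kappa_0\ne0$ and the corresponding $(h,v)$. The functions $\zeta(S)h_\Sigma(T)+\tilde h$, where $h_\Sigma$ is a profile and $\tilde h\in C_c^\infty(\R^2)$ vanishes near $\overline\Sigma$, are dense in $H^1(\Omega)$. Indeed, for a smooth function the cosine series of its trace converges in $H^1(\Sigma)$, and a smooth function with zero trace on $\Sigma$ can be cut off near $\Sigma$. The field $v-\zeta(S)(v_S|_\Sigma,0)$ belongs to $H(\dv;\Omega)$ and has zero normal trace. It is therefore a limit in $H(\dv;\Omega)$ of fields in $C_c^\infty(\Omega;\mathbb C^2)$ \cite[Chapter~I, Section~2.2]{GR}. We approximate $v_S|_\Sigma$ in $L^2(\Sigma)$ by profiles.

It follows that $(h,v)$ is a limit in $H^1\times H(\dv)$ of envelopes $(h^\circ,v^\circ)$, each of which is the sum of an admissible envelope and a pair $(\tilde h,0)$. Here $J=(\gamma v^\circ_S-\cc h^\circ)/\theta$ on $\Sigma$. The amplitudes $a_\pm^\circ$ converge in $L^2(\Sigma)$ to $g$ and $\Sc^{\rm eff}(\kappa_0)g$.

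\textit{Step 3: the staircase walls.} For $(\tilde h,0)$, use the field $B=(\tilde hf_0-\eps\mathcal GL_1(\tilde hf_0))(\eps x,x)$ in the cells of $D_N$, and zero in the leads. Split a test function, by a cutoff with bounded gradient, into a part supported within distance four of $N\partial\Omega$ and a part vanishing within distance three. On the second part the residual is given by \eqref{eq:residual}. For the first part $\psi$, the cellwise Neumann property of $f_0$ gives
\[
 \sum_{\text{cells}}\int\bigl(A\nabla f_0\cdot\nabla(\tilde h(\eps x)\psi)-\lambda_*bf_0\tilde h(\eps x)\psi\bigr)=0 .
\]
Every other term of $\mathfrak q_{\lambda_*+\eps\gamma\kappa_0}(B,\psi)$ carries a factor $\eps$, and only $O(N)$ cells contribute. Thus \eqref{eq:residual} holds for $(h^\circ,v^\circ)$ with $\|r'\|_*=O(\eps^{1/2})$. Averaging over cells and using the orthonormality of the $f_i$, we obtain
\[
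 \limsup_{N\to\infty}\|r\|_*^2\le\gamma^2\bigl(\|\dv v^\circ+\kappa_0h^\circ\|_{L^2}^2+\|\nabla h^\circ-\kappa_0v^\circ\|_{L^2}^2\bigr),\qquad
 \eps\|U\|_b\to\|(h^\circ,v^\circ)\|_{L^2}.
\]

\textit{Step 4: integration in frequency.} Apply Lemma~\ref{lem:trial} with $F=0$ and $w=\eps\gamma\varrho$, where $\varrho>0$ is fixed. Let $N\to\infty$, and then let $(h^\circ,v^\circ)\to(h,v)$. Since $\Sc_N$ is a contraction,
\[
 \limsup_{N\to\infty}\int_{|\kappa-\kappa_0|<\varrho}\|\Sc_N(\lambda_*+\eps\gamma\kappa)g-\Sc^{\rm eff}(\kappa_0)g\|^2\,d\kappa\le C\varrho^2\|(h,v)\|_{L^2}^2 .
\]
Cover a compact subset of $\R\setminus\{0\}$ by $O(1/\varrho)$ such intervals and let $\varrho\to0$. By the continuity of $\Sc^{\rm eff}$, this proves convergence on that subset. Near $\kappa=0$ the integrand is bounded by $4\|g\|^2$, which completes the proof.
\end{proof}

\section{The dilute and weak-contrast crystals}\label{sec:examples}

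We compare the interface law with the bulk impedance $Z_*=km_*^2/\gamma$ of \cite[Proposition~4.6]{AFL}, where $m_*=\int_Yf_0$. The Fresnel formula with this impedance predicts that a half-space of crystal transmits the fraction $\mathcal T_{\rm bulk}=4Z_*/(1+Z_*)^2$ of the normally incident power. The Bloch wave that travels into the crystal has $v_1=\ii h$ and carries the power $\gamma|h|^2$, while the incident power is $k|a_+|^2$. By \eqref{eq:law2}, the actual fraction is
\begin{equation}\label{eq:T}
 \mathcal T=\frac{4k\gamma\theta^2}{|k\theta^2+(\gamma+\ii\cc)(1-\ii k\mm)|^2}.
\end{equation}

We use the following results of \cite{AFL}, with the unit cell translated to $Y$.

\emph{The dilute family.} Here $A=I_2$, and $b=1$ outside an inclusion of size $\eta$ at the center of the cell. The shape satisfies Assumption~6.1 of \cite{AFL}, as a disk or a square does, and the contrast is tuned. By Lemma~6.3 and Theorem~6.6 there, the first positive eigenvalue is a threefold Dirac point with an $A_1$ singlet for small $\eta$. As $\eta\to0$, one has $k^2\sim2\pi/\log(1/\eta)$, $\gamma/k\asymp\eta$, and $f_0\to1$ in $H^1(Y)$.

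\emph{The weak-contrast families.} Here $A\to aI_2$ and $b\to1$ uniformly as a parameter $p_1$ tends to zero along one of two tuning curves. We take $0<a<1$. By Lemma~5.1 and Theorem~5.2 of \cite{AFL}, there is a threefold Dirac point with an $A_1$ or a $B_1$ singlet, with $k\to2\pi\sqrt a$ and $\gamma\to2\sqrt2\pi a$. Up to sign, $f_0\to\cos2\pi x_1\pm\cos2\pi x_2$ and $f_1\to\sqrt2\sin2\pi x_1$ in $H^1(Y)$. The triple lies among the first four positive eigenvalues. The proof of that theorem shows that the signed distance to the remaining one is asymptotic to a nonzero multiple of $p_1$. We choose the sign of $p_1$ for which that eigenvalue lies above the triple. In the piecewise-constant example of \cite[Section~5.3.2]{AFL}, one has $Z_*\asymp p_1^2$ on the $A_1$ curve.

\begin{proposition}\label{prop:examples}
For small $\eta$, and for small $p_1$ of the chosen sign, these crystals satisfy Assumption~\ref{ass} and have $\theta\ne0$. All the preceding theorems therefore apply to them. Moreover:
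\begin{itemize}
\item[(a)] In the dilute family, $\theta\to1$, $\|\Sc_*-(2P-I)\|=O(k)$, and $\mathcal T/\mathcal T_{\rm bulk}\to1$.
\item[(b)] In the weak-contrast families, $|\theta|\to1$ and $\liminf\mathcal T>0$. In the piecewise-constant $A_1$ example, $\mathcal T_{\rm bulk}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Assumption~\ref{ass} follows from the quoted results. In the dilute family, the trace theorem gives $\alpha_0\le C\|\nabla f_0\|_{L^2(Y)}=Ck$ and $\int_\T f_0(0,t)\,dt\to1$. The medium is homogeneous for $0\le s\le\frac14$, and there
\[
 f_1=\sum_{n\in\Z}c_ne^{2\pi\ii nt}\frac{\sinh\varkappa_ns}{\varkappa_n},\qquad \varkappa_n^2=4\pi^2n^2-k^2 .
\]
Since $f_1$ has one sign on $s=\frac14$, each of its Fourier coefficients on that circle is bounded by its mean. Hence $|c_n|\le C|c_0|e^{-|n|}$. The $c_n$ are the Fourier coefficients of $\Phi_0$, so $\alpha_1\le C$. Now \eqref{eq:bounds} gives $\theta\to1$, $\cc=O(k^2)$ and $\mm=O(1)$. Thus $\rho=-1+O(k)$ and $\rho'=1+O(k)$. Since $\gamma/k\to0$ and $m_*\to1$, both $\mathcal T$ and $\mathcal T_{\rm bulk}$ are asymptotic to $4\gamma/k$.

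In the weak-contrast families, $\Phi_0(u)=-q_0(f_1,u)$ for $u$ vanishing on $s=\frac12$. Hence $\Phi_0$ converges in $H^{-1/2}(\T)$ to a nonzero constant, and $\alpha_1\to0$. The number $\alpha_0$ stays bounded, and $|\int_\T f_0(0,t)\,dt|\to1$. By \eqref{eq:bounds}, $|\theta|\to1$, $\mm\to0$ and $\cc=O(1)$. Part (b) follows from \eqref{eq:T}.
\end{proof}

The matrix $2P-I$ is that of an ideal double-zero junction. Thus, if first $N\to\infty$ and then $\eta\to0$, a tiled sample of dilute crystal with two equal ports transmits a plane wave completely and without change of phase. On the $B_1$ curve the singlet has zero cell mean, and the zero-index law holds nevertheless. The coupling to a finite sample is measured by $\theta$, not by $m_*$.

\section{Concluding remarks}\label{sec:end}

Three frequency scales govern a sample that is $N$ cells across. At distance $N^{-1}$ from the Dirac point, the conical branches determine scattering through \eqref{eq:effective}. At smaller distances the sample is a zero-index junction in mean square over frequency. The central band produces resonances at distance $N^{-2}$, and the frequencies in that range at which a given beam violates the zero-index law have measure $O(N^{-3})$. This order is attained in a straight channel.

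We have not proved convergence at a prescribed real frequency. At $\lambda_*$ itself, \eqref{eq:damped} requires a damping $\sigma\gg N^{-3}$. Theorem~\ref{thm:sharp} shows that a pointwise theorem would need a nonresonance condition. For obstacles that are not sound-hard unions of cells, Theorem~\ref{thm:universal} reduces the response in slowly varying beams to the amplitude $h_N$ but does not compute it. We also do not know whether $\theta$ can vanish under Assumption~\ref{ass}. Dirac points in higher bands, and ports that are curved or oblique to the lattice, would require a replacement for the half-cell inequalities of Lemma~\ref{lem:block}.

\end{document}
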